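# Every interior local rotation number is carried by a compact invariant set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conejeros proved that Le Roux's local rotation set is an interval, and that each rational number in its interior belongs to the rotation set of a compact invariant set arbitrarily close to the fixed point. We prove this for all real numbers, with a single invariant set for any compact subinterval of the interior. Under the local intersection property, each interior number is the only rotation number of minimal sets arbitrarily close to the fixed point. We prove the analogue for the open annulus. Along the way we show that every pointwise rotation number of a homeomorphism of the closed annulus is realized by a compact invariant set. This removes the exceptional set from Handel's theorem of 1990.

## 1. Introduction

### Definitions

Let $f$ be an orientation-preserving homeomorphism of $\mathbb R^2$ fixing $0$. Equivalently, $f$ is a homeomorphism of the open annulus $\mathbb A=\mathbb R^2\setminus\{0\}$ isotopic to the identity. Let $\check{\mathbb A}$ be the universal cover, $p_1$ the angular coordinate measured in turns, and $T$ the deck transformation with $p_1\circ T=p_1+1$. Fix a lift $F$ of $f$, and put
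$$D_n(z)=p_1(F^n\check z)-p_1(\check z),$$
where $\check z$ lifts $z$. The rotation number of a point is $\lim D_n(z)/n$, if it exists. The rotation number of a compactly supported invariant probability measure $\mu$ is $\int D_1\,d\mu$.

Consider limits in $[-\infty,\infty]$ of $D_{n_k}(z_k)/n_k$ with $n_k\to\infty$.

- For compact $K\subset\mathbb A$, let $\rho_K$ be the set of limits obtained with $z_k,f^{n_k}z_k\in K$.
- For neighbourhoods $W\subset V$ of $0$, let $\rho_{V,W}$ be the set of limits obtained from orbit segments contained in $V$ with both ends outside $W$.

The rotation set of the open annulus and the local rotation set [LR] are
$$\rho_{\rm ann}=\overline{\bigcup_K\rho_K},\qquad \rho_{\rm loc}=\bigcap_V\overline{\bigcup_W\rho_{V,W}}.$$
Replacing $F$ by $F^qT^{-p}$ transforms both sets by $\alpha\mapsto q\alpha-p$.

An **$\alpha$-set** is a nonempty compact invariant set $Q\subset\mathbb A$ with $\rho_Q=\{\alpha\}$. Equivalently, $D_n/n\to\alpha$ uniformly on $Q$, or all ergodic measures on $Q$ have rotation number $\alpha$. Every $\alpha$-set contains a minimal one. If $Q$ is a $(q\alpha-p)$-set for $F^qT^{-p}$, then $\bigcup_{0\le i<q}f^i(Q)$ is an $\alpha$-set for $F$.

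A curve is *free* if it is disjoint from its image. The map $f$ has the *intersection property* if no essential Jordan curve in $\mathbb A$ is free. It has the *local intersection property* if this holds for the curves in some neighbourhood of $0$, as is the case when $f$ preserves area. We use the same terms on the closed annulus.

### Previous results

Le Roux [LR] showed that, under the local intersection property, each rational number in the interior of the convex hull of $\rho_{\rm loc}$ is realized by periodic orbits accumulating at $0$. Conejeros [C] proved that $\rho_{\rm loc}$ and $\rho_{\rm ann}$ are always intervals. He also proved that each *rational* number in the interior of $\rho_{\rm loc}$ belongs to $\rho_K$ for compact invariant sets $K\subset\mathbb A$ arbitrarily close to $0$. These sets depend on the rational number and their limits may contain $0$, so irrational numbers are not reached by passing to a limit.

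On the closed annulus, Handel [H] proved that the set of rotation numbers of points is closed. He also proved that each of its elements $\alpha$ has an $\alpha$-set, *apart from a possible discrete set of exceptions*. Koropecki [K] extended this to annular continua, with the same caveat.

Exceptions were ruled out by Le Calvez [L1] for area-preserving diffeomorphisms, and by Conejeros and Tal [CT] for area-preserving homeomorphisms and for Mather regions of instability. Addas-Zanata and Tal [AT] showed that there are at most two exceptions for a $C^{1+\varepsilon}$ Birkhoff region of instability. The general question is stated as open in [CT].

### New results

**Theorem A.** *Let $J\subset\mathbb R$ be a compact interval in the interior of $\rho_{\rm loc}$, and let $V$ be a neighbourhood of $0$.*

1. *There is a compact invariant set $K\subset V\setminus\{0\}$ with $J\subset\rho_K$.*
2. *If $f$ has the local intersection property, then $V\setminus\{0\}$ contains a minimal $\alpha$-set for every real $\alpha\in J$. Moreover, $K$ can be chosen to contain a periodic orbit of each rational rotation number in $J$.*

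**Theorem B.** *Suppose that $f$ has the intersection property. Then every real $\alpha$ in the interior of $\rho_{\rm ann}$ has a minimal $\alpha$-set. For every compact interval $J\subset\mathbb R$ in this interior, a single compact invariant subset of $\mathbb A$ contains periodic orbits of all rational rotation numbers in $J$.*

**Theorem C.** *Let $f$ be any homeomorphism of the open or closed annulus isotopic to the identity. If $\alpha$ is the rotation number of a compactly supported ergodic measure, then $f$ has a minimal $\alpha$-set. On the closed annulus, the same holds whenever $\alpha$ is the rotation number of a point. Thus Handel's exceptional set is empty.*

The restrictions in Theorem A are necessary. Concentric Reeb components [C, §3.2] give a nontrivial interval $\rho_{\rm loc}$ with no $\alpha$-set for interior $\alpha$, so (2) needs its hypothesis. The map rotating the circle of radius $r$ by $\sin(1/r)/(1+r)$ has $\rho_{\rm loc}=[-1,1]$, while $\rho_K\subset(-1,1)$ for every compact $K\subset\mathbb A$. So the endpoints must be excluded.

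Theorem C is proved in §3 with the forcing theory of Le Calvez and Tal. The idea of combining deviation estimates with Atkinson's lemma appears in [LT1] and [CT]. Here we only need to control returns to one small disc, which requires no global hypothesis. We then apply Theorem C in compactified annular covers (§§5–6). A compactness argument on the transverse foliation shows that the resulting sets can be taken close to $0$ (§7).

## 2. Results used

**(R1) Poincaré–Birkhoff theorems.**

- (a) Under the local intersection property, each integer in the interior of $\rho_{\rm loc}$ is the rotation number of fixed points accumulating at $0$ [LR].
- (b) Under the intersection property, each integer in the interior of $\rho_{\rm ann}$ is the rotation number of a fixed point ([L2]; see [C, §§1.3 and 4.2.1]).
- (c) On the closed annulus, if no essential Jordan curve in the interior is free, then each rational number strictly between the rotation numbers of two points is the rotation number of a periodic orbit (Kerékjártó; see [AT, §1]).

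**(R2) Handel [H].** On the closed annulus, the set of rotation numbers of points is closed. Each of its elements is the rotation number of an ergodic measure (see also [K]).

**(R3) Conejeros [C, Theorem D].** If the maximal invariant set $K$ of the closed annulus between two disjoint free essential Jordan curves is nonempty, then $\rho_K$ is an interval.

**(R4) Boyland [B].** Let $h$ be a homeomorphism of the closed annulus isotopic to the identity, with a periodic orbit of rotation number $p/q$ in lowest terms. Then $h$ has a topologically monotone orbit $O$ of period $q$ and rotation number $p/q$. For $O$ in the interior, monotonicity implies that $h^q$ is isotopic to the identity relative to $O$, by an isotopy that may move boundary points.

**(R5) Atkinson [At].** Let $\nu$ be an ergodic probability measure for $g$, let $\int\psi\,d\nu=0$, and let $\nu(U)>0$. For almost every $y\in U$ there are arbitrarily large $n$ with $g^ny\in U$ and $|\sum_{i=0}^{n-1}\psi(g^iy)|<1$.

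### Transverse foliations

Let $g$ be a homeomorphism of $\mathbb A$ isotopic to the identity, with lift $G$. By [BCL], there is a *maximal* isotopy $I$ from the identity to $g$ whose lift ends at $G$. Extend $I$ to $S^2=\mathbb A\cup\{0,\infty\}$. Let $S$ be the closed set of points fixed throughout $I$, and put $\Omega=S^2\setminus S$. Maximality means that no fixed point $z\in\Omega$ has a trajectory $I(z)$ contractible in $\Omega$. Points of $S\cap\mathbb A$ have rotation number $0$.

By [L2], $\Omega$ carries an oriented foliation such that each trajectory $I(z)$ is homotopic in $\Omega$, with fixed ends, to a positively transverse path. Concatenating these paths gives the *transverse trajectory* $\gamma_z:\mathbb R\to\Omega$, with $\gamma_z(n)=g^nz$. Below, "transverse" means positively transverse.

Two transverse paths are *equivalent* if they have lifts to the universal cover $\tilde\Omega$ that meet the same leaves. A path is *admissible of order $n$* if it is equivalent to some $\gamma_z|_{[0,n]}$. A transverse path with both ends on one leaf is equivalent to a transverse loop.

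Two paths *intersect transversally* at a leaf if they have lifts $\gamma_1,\gamma_2$ meeting a lift $\phi$ of that leaf, and there are leaves $\lambda_i^-$ and $\lambda_i^+$, met by $\gamma_i$ before and after $\phi$ respectively, such that:

- in each triple $(\phi,\lambda_1^\pm,\lambda_2^\pm)$ the leaves are distinct and none separates the other two;
- the order of $\lambda_1^-,\lambda_2^-$ along $\phi$ is opposite to that of $\lambda_1^+,\lambda_2^+$.

Here the order along $\phi$ is the order of the feet of disjoint arcs joining $\phi$ to the two leaves. All these notions also apply to the lifted foliation in $\check{\mathbb A}$.

For a loop $\Gamma$ in $\mathbb A$, let $\delta_\Gamma(s)$ be its winding number about $s$, with $\delta_\Gamma(\infty)=0$. We use the following facts.

**(F0)** [LT1, §3] If $\Gamma$ is a transverse loop, then $\delta_\Gamma$ is bounded. Along an oriented leaf it jumps by one at each crossing of $\Gamma$, in a direction that does not depend on $\Gamma$ or on the crossing. Hence $\Gamma$ crosses each leaf finitely often and misses all closed leaves.

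**(F1)** [LT1, §4] Given $x\in\Omega$ and $N$, for every $y$ close to $x$ the path $\gamma_y|_{[-N-1,N+1]}$ contains a subpath equivalent to $\gamma_x|_{[-N,N]}$. The same holds in $\check{\mathbb A}$.

**(F2)** [LT1, Proposition 2] Suppose that $x\in\Omega$ is recurrent in both time directions and $\gamma_x$ has no transverse self-intersection. Then $\gamma_x$ is equivalent to a simple transverse loop traversed periodically, and the union of the leaves it meets is an open annulus.

**(F3)** [LT1, Proposition 20] Suppose that admissible paths of orders $n_1$ and $n_2$ intersect transversally. Following the first up to the intersection and the second afterwards gives an admissible path of order $n_1+n_2$.

**(F4)** ([LT2, Theorem M], in the form used in [CT, §2]) Let $\gamma$ be an admissible path of order $r$ in $\check{\mathbb A}$, and let $k\ge1$. Suppose that $\gamma$ and $T^k\gamma$ intersect transversally at the leaf through $\gamma(t)$ and $T^k\gamma(s)$, where $s<t$. Then $G$ has a $\theta$-set for every $\theta\in(0,k/r]$.

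## 3. Proof of Theorem C

It suffices to treat the open annulus. Indeed, a homeomorphism of the closed annulus extends to an open annulus by repeating its boundary maps on concentric circles. If a minimal $\alpha$-set lies on one of the added circles, then a boundary circle is an $\alpha$-set. The statement about rotation numbers of points follows from (R2).

Let $\nu$ be a compactly supported ergodic measure of rotation number $\alpha$. If its support is an $\alpha$-set, we are done. Otherwise the support carries an ergodic measure $\mu$ of rotation number $\beta\ne\alpha$. After a reflection we may assume $\beta<\alpha$.

Choose $p_0/q_0\in(\beta,\alpha)$, and pass to $g=f^{q_0}$ and $G=F^{q_0}T^{-p_0}$. The measures $\nu$ and $\mu$ have finitely many $g$-ergodic components, and each component of $\mu$ is carried by the support of a component of $\nu$. After renaming, we may therefore assume that $\mu,\nu$ are $g$-ergodic and
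$$\operatorname{supp}\mu\subset\operatorname{supp}\nu,\qquad \beta<0<\alpha .$$
We must find an $\alpha$-set for $G$. Fix a maximal isotopy and a transverse foliation for $G$.

Choose $x\in\operatorname{supp}\mu$, recurrent in both time directions, with rotation number $\beta$. Choose $z\in\operatorname{supp}\nu$ with rotation number $\alpha$ and with both half-orbits dense in $\operatorname{supp}\nu$. Both points lie in $\Omega$. Fix a lift $\check x$.

**Lemma 1.** *For every neighbourhood $\check U$ of $\check x$ and every $C$, there are a lift $\check y\in\check U$ of a point of the orbit of $z$ and integers $n,p$ such that*
$$G^n\check y\in T^p\check U,\qquad n>C,\qquad p-n\alpha>C. \tag{1}$$

*Proof.* We may assume that $\check U$ is a small open disc, with projection $U$. Put $E_n=D_n-n\alpha$ and fix $M>0$. Since $x$ is recurrent and $E_k(x)\to-\infty$, there is $k\ge1$ such that the open set
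$$U'=\{y\in U: g^ky\in U,\ E_k(y)<-M-1\}$$
contains $x$. Thus $\nu(U')>0$.

By (R5), there are $y'\in U'\cap\operatorname{supp}\nu$ and $n'>k$ with $g^{n'}y'\in U'$ and $|E_{n'}(y')|<1$. For $y=g^ky'$ and $n=n'-k$, we get $y,g^ny\in U$ and $E_n(y)>M$. These conditions are open in $y$, so they hold at a point of the orbit of $z$.

Finally let $M\to\infty$. Then $n\to\infty$, because $D_1$ is bounded on $\operatorname{supp}\nu$. Also $p-n\alpha$ differs from $E_n(y)$ by a bounded amount. ∎

In each of the next two cases we turn such a return into an instance of (F4), at a cost independent of $C$.

### Case 1: $\gamma_x$ and $\gamma_z$ intersect transversally

Choose a lift $\check z$ and $N$ such that $\xi=\gamma_{\check x}|_{[-N,N]}$ and $\zeta=\gamma_{\check z}|_{[-N,N]}$ intersect transversally. By (F1) and the recurrence of $z$, there is an admissible path $\eta$ that begins with $\zeta$ and afterwards contains a subpath equivalent to $T^c\zeta$, for some integer $c$. Let $l$ be its order.

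Choose $\check U$ by (F1) for $\check x$ and $N$. Take $\check y,n,p$ as in (1), with $C>2N+2$. The path
$$\gamma=\gamma_{\check y}|_{[-N-1,\,n+N+1]}$$
contains a subpath equivalent to $\xi$, followed by one equivalent to $T^p\xi$. The latter intersects the initial part of $T^p\eta$ transversally.

By (F3) we obtain an admissible path $\gamma'$ of order $r=n+2N+2+l$. It contains a subpath equivalent to $\xi$, followed by one equivalent to $T^{p+c}\zeta$. Since $T^{p+c}\zeta$ and $T^{p+c}\xi$ intersect transversally, $\gamma'$ and $T^{p+c}\gamma'$ intersect as required in (F4). For large $C$ we have $p+c>r\alpha>0$, so there is an $\alpha$-set.

### Case 2: $\gamma_x$ and $\gamma_z$ do not intersect transversally

By (F1), every compact subpath of $\gamma_x$ is equivalent to a subpath of $\gamma_z$. So $\gamma_x$ has no transverse self-intersection. Let $\Gamma$ be the simple loop and $B$ the annulus of leaves given by (F2).

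The point $x$ returns close to itself with large negative displacement. Hence $\gamma_{\check x}$ crosses the leaf of $\check x$ and later a negative $T$-translate of that leaf. It follows that the simple loop $\Gamma$ has winding number $-1$ about $0$.

The preimage $\check B$ of $B$ is therefore a trivially foliated plane. Parametrize its leaves by a function $u:\check B\to\mathbb R$ that increases along transverse paths, with
$$u(\check x)=0,\qquad u\circ T=u-1.$$
The complement $S^2\setminus B$ is the disjoint union of two closed sets $X_L$ and $X_R$, lying to the left and to the right of $\Gamma$.

The path $\gamma_z$ meets the leaf of $x$ at arbitrarily large positive and negative times. By (F0), it meets this leaf only finitely often between two such times. Hence, whenever a lift of $\gamma_z$ enters or leaves $\check B$, the function $u$ has a finite limit there.

We need two observations about transverse paths that enter or leave $\check B$ with finite limits of $u$ (compare [LT2, §4]).

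**(a)** A path that enters from one side and then leaves on the other side intersects $\gamma_{\check x}$ transversally.

**(b)** Let $v_0<v_1<v_2<v_3$. Suppose that one path runs through $u\in[v_0,v_2)$ and then leaves, while another enters and then runs through $u\in(v_1,v_3]$. If the exit and the entrance are on the same side, the paths intersect transversally at each leaf with $v_1<u<v_2$.

To verify these, lift $\check B$ homeomorphically to $\tilde\Omega$. Write $\phi_v$ for its leaves and $\tilde\Gamma$ for the line in it that covers $\Gamma$. Suppose that a path leaves with limit $v$, at a point of a leaf $\lambda$, and let $v'<v<v''$. Then $\lambda$ misses $\tilde\Gamma$, lies ahead of $\phi_{v'}$, and lies behind $\phi_{v''}$. So none of these three leaves separates the other two. Along $\phi_{v'}$, the leaf $\lambda$ lies to the left or right of $\phi_{v''}$ according as the exit is into $X_L$ or $X_R$. The symmetric statement holds for entrances. In both (a) and (b), the order of the two paths in the past is therefore opposite to their order in the future, as required.

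Now choose $N$ such that $u$ runs through $[-1,1]$ along $\gamma_{\check x}|_{[-N,N]}$. Choose $\check U$ by (F1). Take $\check y,n,p$ as in (1), with $C>(2N+2)(1+\alpha)$. The path $\gamma=\gamma_{\check y}|_{[-N-1,n+N+1]}$ is admissible of order $r=n+2N+2$, and $p>r\alpha>0$.

Along $\gamma$, the function $u$ first runs through $[-1,1]$ and later through $[-p-1,-p+1]$. So $\gamma$ leaves $\check B$ between these two passages. Let $u_1>1$ be the limit at the first exit between them, and let $u_2<-p-1$ be the limit at the last entrance between them.

This exit and this entrance are on the same side. Otherwise an intermediate subpath would cross $B$ from one of $X_L,X_R$ to the other, and (a) would contradict the assumption of Case 2.

Choose the integer $k$ with $u_2<u_1-k\le u_2+1$. Then $k>p$ and
$$-1-k<u_2<u_1-k<-p+1.$$
By (b), the first passage of $T^k\gamma$ and the last passage of $\gamma$ intersect transversally. Since $k/r>\alpha$, (F4) gives an $\alpha$-set. This proves Theorem C. ∎

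## 4. From the local to the global intersection property

Let $g$ be an orientation-preserving homeomorphism of the plane fixing $0$. A *trap* for $g$ is a compact neighbourhood $M$ of $0$ with $g(M)\subset\operatorname{int}M$.

Finite intersections of traps are traps, and so are their images under $g^{\pm1}$. Every trap contains a connected trap, namely the closure of the component of its interior containing $0$.

**Lemma 2.** *The map $g$ has the intersection property if and only if neither $g$ nor $g^{-1}$ has a trap. It has the local intersection property if and only if neither has arbitrarily small traps. Both properties pass to positive powers.*

*Proof.* A free essential Jordan curve bounds a trap for $g$ or for $g^{-1}$. Conversely, let $M$ be a connected trap. Choose a compact connected polygonal surface $M'\subset M$ containing $g(M)$ in its interior. Its outer boundary is a free essential Jordan curve.

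If $M$ is a trap for $g^q$, choose compact sets $M_0,\dots,M_{q-1}=M$ with $g^q(M)\subset\operatorname{int}M_0$ and $M_i\subset\operatorname{int}M_{i+1}$. Then $\bigcup_i g^i(M_i)$ is a trap for $g$, and it is small when $M$ is small. ∎

**Lemma 3.** *Suppose that $g$ has the local intersection property, and that fixed points of each of two different rotation numbers accumulate at $0$. Then the germ of $g$ at $0$ is conjugate, preserving orientation, to the germ of a plane homeomorphism with the intersection property.*

*Proof.* Let $Z\subset\mathbb A$ be a compact invariant set, possibly empty. The universal cover of the component of $\mathbb R^2\setminus Z$ containing $0$ is a plane. Let $\pi$ be the covering map. Take a lift $\tilde0$ as origin, and let $g_Z$ be the lift of $g$ fixing it. The germs of $g_Z$ and $g$ are conjugate.

If $Z\subset Z'$, the natural map between the covers is open and commutes with the dynamics. So it sends traps of $g_{Z'}$ to traps of $g_Z$. It therefore suffices to find $Z$ such that $g_Z$ has no trap. We then do the same for $g^{-1}$, take the union of the two sets, and apply Lemma 2.

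If $g$ has no trap, take $Z=\emptyset$. Otherwise let $C$ be the intersection of all traps. It is an invariant continuum containing $0$. Since there are no arbitrarily small traps, $C\ne\{0\}$.

If $C\setminus\{0\}$ contains a nonempty compact invariant set $Z$, this $Z$ works: a trap for $g_Z$ would project to a trap for $g$ missing $Z$. We may thus assume that
$$\text{every nonempty compact invariant subset of }C\text{ contains }0. \tag{2}$$

We claim that some fixed point $x$ lies in a bounded component of $\mathbb R^2\setminus C$. Otherwise, by (2), all fixed points other than $0$ lie in the unbounded component $U$. This is an invariant essential subannulus of $\mathbb A$. Attach the circle of prime ends to the end of $U$ facing $C$. Then $g$ and its lift extend continuously. Fixed points tending to $0$ accumulate on this circle at fixed points with the same rotation number. The circle would thus carry two rotation numbers, which is impossible.

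Take $Z=\{x\}$. A generator $\tau$ of the deck group commutes with $g_Z$. Suppose that $g_Z$ has a trap, and let $\tilde C$ be the intersection of all its traps. If $M$ and $\tilde M$ are traps downstairs and upstairs, then so are $\pi(\tilde M)$ and $\tilde M\cap\pi^{-1}(M)$. By compactness, $\pi(\tilde C)=C$.

The translates of $\tilde C$ cannot be pairwise disjoint. If they were, $\pi$ would be injective near $\tilde C$, so every loop near $C$ would have winding number zero about $x$. But $C$ separates $x$ from $\infty$.

Thus $\tilde C\cap\tau^k\tilde C\neq\emptyset$ for some $k\ne0$. This set is compact and invariant, so by (2) it contains a lift of $0$. Hence $\tau^l\tilde0\in\tilde C$ for some $l\ne0$.

Every trap $\tilde M$ contains the fixed point $\tau^l\tilde0$ in its interior, so $\tau^{-l}\tilde M$ is again a trap. It follows that $\tau^l\tilde C\subset\tilde C$, contradicting compactness. ∎

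## 5. Annular covers

We first keep Boyland's orbits uniformly away from the boundary.

**Lemma 4.** *Let $h$ be a homeomorphism of the closed annulus isotopic to the identity, with lift $H$. Suppose that a boundary circle has rotation number $\rho$. For every integer $L\ge1$, this circle has a collar such that every topologically monotone periodic orbit meeting the collar has rotation number within $2/L$ of $\rho$.*

*Proof.* Work in $\mathbb R\times[0,1]$, with the upper boundary, and put $k=\lfloor L\rho\rfloor$. On that boundary the horizontal displacement of $H^L$ lies in $(k-1,k+2)$. Choose a straight collar on which this remains true.

Let $O$ be a monotone orbit of rotation number $p/q$ meeting the collar. We may assume that $O$ is in the interior. Let $\check O$ be its preimage.

Consider arcs from the upper boundary to $\check O$ that otherwise avoid $\check O$, up to homotopies through such paths, with the foot free to slide along the boundary. These classes are linearly ordered from left to right. Indeed, after fixing a lift of the upper boundary to the hyperbolic universal cover of the punctured annulus, they correspond to the cusps on the complementary ideal arc. Disjoint arcs are ordered as their feet are.

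The maps $H$ and $T$ commute and preserve this order. By (R4), $H^q$ and $T^p$ act identically on the classes.

Let $\sigma$ be the vertical segment from the upper boundary to a highest point of $\check O$. By the choice of the collar,
$$T^{k-1}[\sigma]<H^L[\sigma]<T^{k+2}[\sigma].$$
Iterating $q$ times gives $T^{q(k-1)}[\sigma]<T^{Lp}[\sigma]<T^{q(k+2)}[\sigma]$. Since $[\sigma]<T[\sigma]$, we get $k-1<Lp/q<k+2$. ∎

Let $g$ be a homeomorphism of $\mathbb A$ isotopic to the identity, with lift $G$. Let $P\subset S^2$ be a finite set of at least three fixed points, including $0$ and $\infty$. Give $\Sigma=S^2\setminus P$ a complete hyperbolic metric of finite area. Every lift of $g$ to $\mathbb H^2$ extends to a homeomorphism of the closed disc, and its boundary values do not change under isotopy (Nielsen; see [CC]).

Lift the inclusion $\Sigma\subset\mathbb A$ to a map $\iota:\mathbb H^2\to\check{\mathbb A}$. Suppose we are given:

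- a hyperbolic deck transformation $a$ with $\iota a=T^w\iota$, where $w\ge1$;
- a lift $\tilde g$ commuting with $a$ and satisfying $\iota\tilde g=G\iota$.

Then $\tilde g$ induces a homeomorphism $\hat g$, isotopic to the identity, of the closed annulus
$$\hat A=\big(\overline{\mathbb H^2}\setminus\operatorname{Fix}a\big)/\langle a\rangle .$$
Let $\pi:\operatorname{int}\hat A\to\Sigma$ be the covering map.

We measure rotation numbers in $\hat A$ using $\tilde g$, counting $a$ as $w$ turns. With this convention, $\pi$ preserves rotation numbers on compact invariant subsets of $\operatorname{int}\hat A$. Indeed, the difference of the two angular coordinates is continuous and $a$-invariant, hence bounded over such a set.

**Proposition 5.** *Suppose that $g$ has the intersection property. Suppose that $\hat A$ has points of rotation numbers $0$ and $m>0$, and that both boundary rotation numbers belong to $\{0,m\}$. Let $J\subset(0,m)$ be a compact interval. Then $\operatorname{int}\hat A$ contains a minimal $\alpha$-set for each $\alpha\in J$. Moreover, a single compact subset of $\operatorname{int}\hat A$ contains periodic orbits of all rational rotation numbers in $J$.*

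*Proof.* We first show that $\hat g$ has no free essential Jordan curve in $\operatorname{int}\hat A$. Suppose it has one. Thicken it to a compact annulus $N\subset\operatorname{int}\hat A$ disjoint from its image. Choose a continuous function $\chi:\operatorname{int}\hat A\to[0,1]$ equal to $0$ on one side of $N$ and to $1$ on the other. Consider
$$z\longmapsto\sum_{\pi(\hat z)=z}\big(\chi(\hat z)\bmod 1\big)\in\mathbb R/\mathbb Z .$$
Only points of $N$ contribute. So this is a continuous function on $S^2$, vanishing near $P$. It lifts to a continuous function $v:S^2\to\mathbb R$ with $v(\infty)=0$.

The variation of $v$ along an arc from $\infty$ to $0$ is the sum of the variations of $\chi$ along the lifts of the arc. Up to sign, this is the intersection number of the arc with the projection of the core of $N$. Thus $v(0)=\pm w$. Replacing $\chi$ by $1-\chi$ if necessary, we have $v(0)=w$.

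The annulus $\hat g(N)$ lies on one side of $N$. Replacing $g$ by $g^{-1}$ for this argument if necessary, we have $\chi\circ\hat g\ge\chi$. The inequality is strict wherever $0<\chi<1$, and the difference has compact support. Moreover,
$$v(gz)-v(z)=\sum_{\pi(\hat z)=z}\big(\chi(\hat g\hat z)-\chi(\hat z)\big),$$
because both sides are continuous on $S^2$, agree modulo $1$, and vanish at $\infty$.

Hence $v\circ g\ge v$, with strict inequality wherever $v\notin\mathbb Z$. So $\{v\ge1/2\}$ is a trap, contradicting Lemma 2.

By (R1c), every rational number in $(0,m)$ is now the rotation number of a periodic orbit of $\hat g$. By (R2) and Theorem C, each $\alpha\in(0,m)$ has a minimal $\alpha$-set. This set misses the boundary, whose rotation numbers are different. The last assertion follows from (R4) and Lemma 4, since $J$ is at positive distance from $\{0,m\}$. ∎

## 6. Proof of Theorem B

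Let $J$ be a compact interval in the interior of $\rho_{\rm ann}$. For large $q$ there are integers $p$ and $m\ge1$ such that
$$qJ-p\subset(0,m),\qquad [0,m]\subset\operatorname{int}(q\rho_{\rm ann}-p).$$
Put $g=f^q$ and $G=F^qT^{-p}$. By Lemma 2 and (R1b), $g$ has the intersection property and has fixed points $x_0,x_1$ of rotation numbers $0,m$.

It suffices to construct a cover satisfying the hypotheses of Proposition 5. We then project the sets it provides, and take the closure of the union of the resulting periodic $f$-orbits.

The pure mapping class group of the three-punctured sphere is trivial. So there is an isotopy from the identity to $g$ fixing $0,\infty,x_0$, and its lift ends at $G$. The trajectory $\ell$ of $x_1$ has winding number $m$ about $0$.

*Suppose that $\ell$ is not peripheral in $S^2\setminus\{0,\infty,x_0\}$.* Take $P=\{0,\infty,x_0\}$. Let $a$ represent $\ell$, and let $\tilde g$ be the end of the lifted isotopy starting at the identity. Then $\tilde g$ is the identity at infinity, so both boundary rotation numbers are $0$. The point $x_1$ lifts to a fixed point of $\hat g$ with rotation number $m$.

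*Suppose that $\ell$ is peripheral.* Its winding number shows that it is conjugate to the $\pm m$-th power of a simple loop around $0$ or around $\infty$. Take $P=\{0,\infty,x_0,x_1\}$. Relative to $P$, the map $g$ is isotopic to the push of $x_1$ along $\ell$. By [FM, §4.2], this is the $\pm m$-th power of a Dehn twist about a curve $c$ that separates $0$ from $\infty$ and $x_0$ from $x_1$.

Let $a$ generate the stabilizer of a lift $\tilde c$, with $w=1$. Lift the power of the twist so that it is the identity on the region adjacent to the collar of $\tilde c$ on the side of $x_0$. On the adjacent region on the other side it equals $a^k$, where $k=\pm m$. Let $\tilde g$ be the corresponding lift of $g$. It commutes with $a$, and the boundary rotation numbers of $\hat g$ are $0$ and $k$.

Cusps of these two regions over $x_0$ and $x_1$ determine, through $\iota$, lifts of $x_0$ and $x_1$ to $\check{\mathbb A}$. The lift of $g$ covered by $\tilde g$ fixes the first, so it is $G$. It translates the second by $T^k$, so $k=m$.

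Proposition 5 applies in both cases. ∎

## 7. Localization and proof of Theorem A

**Proposition 6.** *Let $g$, with lift $G$, have the intersection property. Suppose that fixed points of each of the rotation numbers $-1$, $0$ and $m\ge1$ accumulate at $0$. Let $J\subset(0,m)$ be a compact interval and $V$ a closed disc centred at $0$. Then $V\setminus\{0\}$ contains an $\alpha$-set for each $\alpha\in J$. It also contains a compact invariant set with periodic orbits of all rational rotation numbers in $J$.*

*Proof.* Fix a maximal isotopy $I$ for $G$ and a transverse foliation, with $S$ and $\Omega$ as in §2. The trajectories $I(z)$ shrink to $0$ as $z\to0$.

The set $S\setminus\{0\}$ accumulates at $0$. Otherwise the trajectory of a fixed point of rotation number $0$ close to $0$ would be contractible in a punctured disc contained in $\Omega$, contrary to maximality.

**Step 1: ends of leaves.** We claim that for each leaf $\phi$ there are points $s^\pm(\phi)\in S$ such that
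$$\delta_\Gamma(s^+(\phi))-\delta_\Gamma(s^-(\phi))=\text{the number of times }\Gamma\text{ crosses }\phi \tag{3}$$
for every transverse loop $\Gamma$ with $\delta_\Gamma(0)\ne0$.

By (F0), $\delta_\Gamma$ is eventually constant along each end of $\phi$. It suffices to find, for each end, a point of $S$ independent of $\Gamma$ at which $\delta_\Gamma$ takes this eventual value. If the limit set of the end meets $S$, take any point of the intersection.

Otherwise the limit set is a closed leaf $\lambda$, by the Poincaré–Bendixson theorem. A transverse path leaving $\lambda$ cannot return to it, so $\lambda$ is free. By the intersection property, $\lambda$ bounds a closed disc $\Delta\subset\mathbb A$. A disc bounded by a closed leaf contains a point of $S$, and we take such a point. The loop $\Gamma$ misses $\lambda$ and is not contained in $\Delta$, so $\delta_\Gamma$ is constant near $\Delta$. This proves (3).

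**Step 2: a sequence of covers.** Choose fixed points $x_j\to0$ of rotation number $m$, and put $\ell_j=I(x_j)$. These loops lie in $\Omega$ and satisfy
$$\delta_{\ell_j}(0)=m,\qquad \delta_{\ell_j}(s)=0\ \text{ for each fixed }s\ne0\text{ and all large }j. \tag{4}$$

Fix $s_*\in S\cap\mathbb A$, and discard finitely many terms so that $\delta_{\ell_j}(s_*)=0$ for all $j$. Choose $s_j\in S\cap\mathbb A$ with $s_j\to0$ and $\delta_{\ell_j}(s_j)=m$. Choose leaves $\phi_1,\phi_2,\dots$ whose union is dense in $\Omega$. Put
$$P_j=\{0,\infty,s_*\}\cup\{s_i,\ s^+(\phi_i),\ s^-(\phi_i): i\le j\}\subset S.$$

The function $\delta_{\ell_j}$ takes each of the values $0$ and $m$ at two or more points of $P_j$. So $\ell_j$ is neither trivial nor peripheral in $S^2\setminus P_j$.

Let $\hat A_j$ be the closed annulus associated with $\ell_j$ as in §5, using the lift of $g$ given by $I$. Its boundary rotation numbers are $0$, and $x_j$ lifts to a fixed point of rotation number $m$. So Proposition 5 applies to every $\hat A_j$. It remains to prove the following.

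> **Claim.** For all large $j$, every minimal set in $\operatorname{int}\hat A_j$ that is a $\theta$-set for some $\theta>0$ projects into $V$.

Indeed, for such a $j$ the projected $\alpha$-sets and periodic orbits lie in $V$. The periodic orbits also lie in a common compact subset of $\mathbb A$, so the closure of their union is the required invariant set.

Suppose the claim fails. Along a subsequence, there are such minimal sets whose projections $Q_j$ converge in the Hausdorff topology of $S^2$ to a compact set $L\ne\{0\}$.

Points of these minimal sets are recurrent in $\hat A_j$ and have positive rotation number. So each $z\in Q_j$ has arbitrarily late and arbitrarily close returns with the following property. The trajectory of $z$ under $I$ up to the return, closed by a short arc, is a loop $\ell\subset\Omega$ freely homotopic in $S^2\setminus P_j$ to $\ell_j^k$ for some $k\ge1$. In particular,
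$$\delta_\ell=k\,\delta_{\ell_j}\quad\text{on }P_j. \tag{5}$$

**Step 3: $L\subset S$.** Suppose that $z\in L\cap\Omega$. The path $\gamma_z|_{(-1,1)}$ crosses some leaf $\phi=\phi_i$. In $\tilde\Omega$, the corresponding lift $\tilde\phi$ strictly separates the points at times $-1$ and $1$ of the lifted trajectory. This remains true for all starting points in a small open disc $O\subset\Omega$ around $z$.

For large $j$ in the subsequence, choose a point of $Q_j\cap O$ and form a loop $\ell$ as above, closing it inside $O$. Let $b$ be the corresponding deck transformation of $\tilde\Omega$. The lifted transverse trajectory of this point crosses $\tilde\phi$ and later $b\tilde\phi$. Thus $\ell$ is freely homotopic in $\Omega$ to a transverse loop that crosses $\phi$ and has winding number $km\ne0$ about $0$.

By (3) and (5), $\delta_{\ell_j}(s^+(\phi))\ne\delta_{\ell_j}(s^-(\phi))$ for infinitely many $j$. By (4), exactly one of the points $s^\pm(\phi)$ is $0$. Call the other one $s$.

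Now take fixed points of rotation numbers $-1$ and $m$ very close to $0$. Their transverse trajectories over one iterate are transverse loops $\Gamma$ for which $\delta_\Gamma(0)-\delta_\Gamma(s)$ equals $-1$ and $m$ respectively. These have opposite signs, which contradicts (3).

**Step 4: conclusion.** By Step 3, $L$ consists of fixed points. It is connected. Otherwise we could split it into two nonempty compact parts with disjoint closed neighbourhoods $N_1,N_2$ such that $g(N_1)\cap N_2=\emptyset$. For large $j$, the set $Q_j\cap N_1$ would then be a nonempty proper closed forward-invariant subset of the minimal set $Q_j$.

Suppose that $0\in L$. The loops $\ell_j$ miss the connected set $L\subset S$, so $\delta_{\ell_j}=m$ on all of $L$. Since $L\ne\{0\}$, this contradicts (4).

Suppose that $0\notin L$. For large $j$, the trajectories of the points of $Q_j$, and hence the loops $\ell$, avoid a fixed disc around $0$. Fix $i$ such that $s_i$ lies in this disc. Then $\delta_\ell(s_i)=\delta_\ell(0)$. But for large $j$, (4) and (5) give $\delta_\ell(s_i)=0$ and $\delta_\ell(0)=km\neq0$.

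Both cases are impossible, so the claim holds. ∎

### Proof of Theorem A

Enlarging $J$ slightly, we may assume that it is nondegenerate.

*Suppose that $f$ has the local intersection property.* Choose integers $q\ge1$, $p$ and $m\ge1$ such that
$$qJ-p\subset(0,m),\qquad[-1,m]\subset\operatorname{int}(q\rho_{\rm loc}-p).$$
Put $g=f^q$ and $G=F^qT^{-p}$. By Lemma 2, $g$ has the local intersection property. By (R1a), fixed points of each of the rotation numbers $-1,0,m$ accumulate at $0$.

Lemma 3 gives a plane homeomorphism with a conjugate germ and with the intersection property. Choose its lift to correspond to $G$ near $0$. The conjugacy then matches compact invariant sets in small punctured neighbourhoods of $0$, and preserves their rotation numbers.

Apply Proposition 6 to this homeomorphism and the interval $qJ-p$. We obtain its conclusions for $g$ in a neighbourhood $V'$ so small that $f^i(V')\subset V$ for $0\le i<q$. Taking the unions of the first $q$ images under $f$ proves (2). Since $\rho_K$ is closed and contains $J\cap\mathbb Q$, (1) follows.

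*Suppose that $f$ does not have the local intersection property.* Only (1) is asserted, and we deduce it from (R3). Choose a free essential Jordan curve bounding a closed disc $V'\subset V$. By the definition of $\rho_{\rm loc}$, for a small enough disc $W\subset\operatorname{int}V'$ around $0$, the set $\rho_{V',W}$ contains numbers on both sides of $J$.

Choose a second free essential Jordan curve in $W$, and let $A$ be the closed annulus between the two curves. The disc bounded by the second curve is a trap for $f$ or for $f^{-1}$. So every orbit segment in $V'$ with both ends outside $W$ stays in $A$.

Limits of the empirical measures of these segments are invariant measures on the maximal invariant set $K$ of $A$. We thus get invariant measures on $K$, and hence ergodic ones, with rotation numbers on both sides of $J$. These ergodic rotation numbers belong to $\rho_K$. By (R3), $J\subset\rho_K$. ∎
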